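\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\w}{\omega}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ANF}{ANF}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
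\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}

\title[Admissible normal functions]{Admissible Normal Functions over Arbitrary Locally Symmetric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Hermitian symmetric domain and every negative weight, we give an explicit list containing all homogeneous variations of Hodge structure with an admissible normal function on an \'etale neighborhood. In weights below $-1$ we determine exactly which entries occur. In weight $-1$ we find a further, arithmetic, obstruction, which shows that the reduced Abel--Jacobi map of a very general abelian variety of non-split Weil type is zero.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A homologically trivial cycle on the very general member of a family of varieties spreads out over an \'etale neighborhood of the base. Its Abel--Jacobi invariants then form an admissible normal function for a variation of Hodge structure of weight $-1$. Higher Chow cycles do the same in lower weights. The model example is the Ceresa cycle \cite{Ce} on abelian threefolds, which is defined only on a branched double cover of the moduli space. It leads to the question of which homogeneous variations $\V$ on a locally symmetric variety $X=\Gamma\backslash D$ acquire a nonzero\footnote{All normal functions and cycle groups are taken with rational coefficients.} admissible normal function on some \'etale neighborhood $T\to X$.

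Nori \cite{No} gave a necessary condition over Siegel space, the nonvanishing of a Koszul cohomology sheaf; see also \cite{Fa,Ma}. Keast and Kerr \cite{KK} call this condition the existence of an \emph{infinitesimal normal function}. Their main theorem lists the untwisted variations of weight $-1$ that satisfy it when $D$ is an irreducible tube domain. Off the tube domains they treat selected families, and the condition is much weaker there, since every representation satisfies it after a suitable half-twist. They also ask which of their infinitesimal normal functions come from admissible ones.

Our first result has no restriction on the domain, the twist or the weight. Let $\V$ be irreducible, nonconstant and of weight $-w<0$. We call the irreducible summands $\W$ of $\V_\CC$ its \emph{constituents}. The nonzero $\Gr_F^j\W$ occupy an interval $p_0\le j\le p_0+\ell$. Discard the compact factors of the group, and the factors acting trivially on $\W$. The remaining domain and highest weight form the \emph{type} $(\prod D_i,\boxtimes\lambda_i)$ of $\W$. Let $m_i$ be the coefficient in $\lambda_i$ of the fundamental weight at the special node of $D_i$. Put $m=\min m_i$, define $\bar m$ in the same way from the dual representation,\footnote{If no factor remains, then $\ell=0$ and we put $m=\bar m=0$.} and call
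\[
\delta:=\ell-m-\bar m
\]
the \emph{defect}. Domains and weights are labeled as in \cite{KK}, and $\Delta$ is the disc. We also set $\IV_2=\Delta^2$, where $a\w_1$ means $\Sym^a\boxtimes\Sym^a$ and $a\w_1+\mathrm{spin}$ means $\Sym^a\boxtimes\Sym^{a+1}$.

\begin{Main}\label{A}
If $\V$ has a nonzero admissible normal function on an \'etale neighborhood of $X$, then every constituent satisfies
\begin{equation}\label{ineq}
-m-1\ \le\ p_0\ \le\ 1-w-m-\delta .
\end{equation}
In particular $\delta\le 2-w$. Up to duality and the order of the factors, the types with $\ell>0$ and $\delta\le1$ are the following, where $a,b\ge0$, $d\ge2$ and $n\ge 2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
\delta&\text{type}\\ \hline
-a&(\Delta,a\w_1)\\ \hline
0&(\I_{1,n},a\w_1+b\w_n),\quad(\IV_d,a\w_1)\\ \hline
1&(\I_{p,q},\w_1)\ (2\le p\le q),\quad(\II_n,\w_1)\ (n\ge4),\quad(\III_n,\w_1)\\
&(\IV_d,a\w_1+\mathrm{spin}),\quad(\III_3,\w_3),\quad(\I_{3,3},\w_3),\quad(\II_6,\w_6),\quad(\mathrm{EVII},\w_7)\\
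&(\I_{1,n},a\w_1+\w_i+b\w_n)\ (1<i<n)\\
&(\I_{2,q},\w_2)\ (q\ge3),\quad(\II_5,\w_5),\quad(\mathrm{EIII},\w_1)\\
&(\I_{1,n}\times\I_{1,n'},\w_1\boxtimes\w_1)\ (n'\ge1)\\
&(\I_{1,n}\times\Delta,(\w_1+\w_n)\boxtimes\w_1),\quad(\IV_d\times\Delta,\w_1\boxtimes\w_1)
\end{array}
\]
\end{Main}

So for $w=1$ a type of defect one allows a single twist, and a type of defect zero allows two. For irreducible tube domains without twists we recover the list of \cite{KK}. On an irreducible domain of rank at least three, tube or not, the only constituents with $\ell>1$ are the four Calabi--Yau variations of Gross.

Theorem \ref{A} involves only the real group. Our second result shows that the answer also depends on the rational form. By a \emph{compact boundary curve} we mean a compact one-dimensional stratum in the boundary of the Baily--Borel compactification.

\begin{Main}\label{B}
Let $D$ be an irreducible tube domain, and suppose that $X$ has a compact boundary curve. If $w=1$ and some constituent of $\V$ has $\ell\ge3$, then $\V$ has no nonzero admissible normal function on any \'etale neighborhood of $X$.
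\end{Main}

For such $X$, no entry in the main theorem of \cite{KK} comes from an admissible normal function. This includes forms of $\III_3$ and $\I_{3,3}$, whose split forms carry the Ceresa normal function and the Prym--Ceresa normal function of \cite{KK}. Admissibility is essential: without it, every entry of their list is realized (Proposition \ref{nonadm}).

In the direction of existence, say that a type and a value of $p_0$ \emph{occur} if they belong to a constituent of some $\V$, over some $X$, as in Theorem \ref{A}.

\begin{Main}\label{C}
\begin{enumerate}
\item For $w=2$, every type in the table with $\delta\le0$ occurs, with every $p_0$ allowed by \eqref{ineq}.
\item For $w\ge3$, the type $(\Delta,(w-2)\w_1)$ with $p_0=1-w$ occurs, and nothing else does.
\item For $w=1$, the type $(\I_{1,n},a\w_1)$ occurs with $p_0=-a-1$, for all $n\ge2$ and $a\ge1$. One can take $\V$ of Calabi--Yau type and level $2a+1$, and $T=X$.
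\end{enumerate}
\end{Main}

The constructions adapt known ones. Part (1) uses special divisors with coefficients as in \cite{FM}; for modular curves the resulting extensions underlie higher Green's functions \cite{BF,DK}. The classes in (2) are the Eisenstein classes \cite{Be}. Part (3) uses theta series in the manner of Shimura \cite{Sh}; for the corresponding cohomology of compact ball quotients see \cite[Ch.~VIII]{BW} and \cite{KZ}.

Now let $A$ be a very general polarized abelian variety with an action of an imaginary quadratic field $\Bbbk$, of signature $(p,q)$ with $1\le p\le q$. When $p=q$ it is of Weil type, and it is called \emph{split} if its Hermitian form has Witt index $p$. The \emph{reduced} Abel--Jacobi map is the one taken modulo the maximal sub-Hodge structure of level one. Keast and Kerr proved that it vanishes for $p=q\ge4$. For $4\le p<q$ they proved vanishing for cycles of codimension less than $p$ or dimension less than $p-1$.

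\begin{Main}\label{D}
Suppose that $p\ge2$ and $q\ge4$, or that $p=q$ and $A$ is not split. Then the reduced Abel--Jacobi map of $A$ is zero in every codimension, with one possible exception: if $q-p\ge3$ is odd, its image in codimension $(p+q+1)/2$ lies in the Jacobian of the constant summand $\bigwedge^{p+q}_{\Bbbk}H^1(A)$.
\end{Main}

This covers the non-split Weil fourfolds and sixfolds, where infinitesimal normal functions do exist. The split sixfolds are also those to which Markman's construction of Weil classes \cite{Mk} applies.

We do not settle existence in weight $-1$ in general. For example, $(\II_6,\w_6)$ and $(\mathrm{EVII},\w_7)$ remain undecided over quotients with no compact boundary curve. In defect one, what is left is a question of topology (Remark \ref{top}).

\section{Topological classes and Kostant's Laplacian}\label{S2}

This section proves the inequality \eqref{ineq}. The class of a normal function is rational, so it is detected by every constituent. A recurrence argument shows that it is also detected by every factor of the domain on which the constituent varies.

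\subsection{Conventions}\label{S2.1}

Let $G$ be a connected reductive $\QQ$-group and $D$ a connected component of a Shimura datum for $G$. Put $G_\infty=G^{\rm der}(\RR)^+$, and let $K\subset G_\infty$ be the stabilizer of a point $o\in D$. Let $\Gamma\subset G_\infty$ be a neat arithmetic group and $X=\Gamma\backslash D$. An \'etale neighborhood is an \'etale morphism $T\to X$ with $T$ connected. Shrinking $T$ is injective on $H^1$ of local systems, so we may always assume it affine.

A \emph{homogeneous variation} $\V$ is a pure polarizable variation attached to a rational representation $V$ of $G$. Its local system is $\VV$. Half-twists are accounted for by the center of $G$. We call $\V$ irreducible if $V$ is, and nonconstant if $V$ has no $G^{\rm der}$-invariants. In the nonconstant case $H^0(T,\VV)=0$ by Borel density. If $\W$ is a constituent, with representation $W$ and local system $\WW$, then so is $\overline\W$. It is dual to $\W$ as a representation of $G^{\rm der}$, and its lowest Hodge index is $-w-p_0-\ell$.

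Filter the holomorphic de Rham complex $C^\bullet=(\Omega^\bullet\otimes\W,\nabla)$ by $F^jC^k=\Omega^k\otimes F^{j-k}\W$, and likewise for $\V$. A \emph{normal function} $\nu$ is a section of $\V/(F^0\V+\VV)$ whose local lifts satisfy $\nabla\tilde\nu\in F^0C^1$. It has a class $[\nu]\in H^1(T,\VV)$, and an \emph{infinitesimal invariant}, the class of $\nabla\tilde\nu$ in the sheaf $\cH^1(F^0C^\bullet)$. If $T$ is affine, the lifts can be chosen to differ by sections of $\VV$. Then $\nabla\tilde\nu$ is a global closed section of $F^0C^1$ representing $[\nu]$ up to sign.

We use the following facts from \cite{Sa,Sa2}; see also \cite{KP}. The group $H^1(T,\VV)$ has a mixed Hodge structure of weights $\ge1-w$, whose Hodge filtration is computed by the logarithmic de Rham complex. Normal functions of cycles are admissible. For nonconstant $\V$, the map $\nu\mapsto[\nu]$ identifies the admissible normal functions with the Hodge classes:
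\begin{equation}\label{ANF}
\ANF(T,\V)\cong\Hom_{\rm MHS}\big(\QQ(0),H^1(T,\VV)\big).
\end{equation}

\subsection{A normal form for closed forms}\label{S2.2}

Write $D=\prod D_i$ with $D_i$ irreducible. Let $\fg_i$ be the corresponding simple factor of the complexified Lie algebra, and $\fn_i=\fg_i^{-1,1}$. Over $D$, a constituent $\W$ is an exterior product of variations attached to irreducible $\fg_i$-modules $W_i$, tensored with a constant space of a single Hodge type. Accordingly $\Omega^1=\bigoplus\Omega_i$ and $\nabla=\sum\nabla_i$.

The differential induced by $\nabla_i$ on $\Gr_F$ is, in each fiber, that of the Lie algebra complex of $\fn_i$ \cite[Section~2.4]{KK}. Choose positive roots so that $\fn_i$ is spanned by positive root vectors. Let $\sigma_i$ be the special simple root, $e_i$ a root vector for it and $s_i$ its reflection. Kostant's theorem \cite[Theorem~5.14]{Ko} gives two facts.
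\begin{itemize}
\item $H^0(\fn_i,W_i)$ is the lowest Hodge piece of $W_i$.
\item $H^1(\fn_i,W_i)$ is an irreducible $K$-module. It contains the class of $e_i^*\otimes v$, where $v$ has weight $s_i\lambda_i$, and its filtration degree exceeds that of $H^0$ by $m_i+1$.
\end{itemize}
Put $\mu_i=p_0+m_i+1$.

The Killing form identifies $\Omega_i$ with $F^1$ of the variation $\fg_i$. The action of $\fg_i$ thus gives filtered holomorphic maps $\partial_i^*\colon\Omega_i\otimes\W\to F^{p_0+1}\W$. Set
\[
\partial^*=\sum\partial_i^*,\qquad \Box_i=\partial_i^*\nabla_i,\qquad \Box=\sum\Box_i=\partial^*\nabla .
\]
These are the operators used to construct Bernstein--Gelfand--Gelfand sequences \cite{CD}. They are $G_\infty$-invariant, so they are defined on $T$. The $\Box_i$ commute, because they act on different factors. On $\Gr_F$, the map $\partial^*_i$ is the adjoint of $\nabla_i$ for the Hodge metric. Hence $\Gr_F\Box$ is $\mathcal O$-linear with kernel $\Gr_F^{p_0}\W$, and
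\begin{equation}\label{box}
\Box\colon F^j\W\to F^j\W\quad\text{is an isomorphism of sheaves for } j>p_0 .
\end{equation}

\begin{Lemma}\label{normal}
Let $\alpha=\sum\alpha_i$ be a closed section of $C^1$, with $\alpha_i\in\Omega_i\otimes\W$ and $\partial^*\alpha=0$. Then $\alpha_i\in F^{\mu_i}C^1$. If $\alpha_i\in F^{\mu_i+1}C^1$, then $\alpha_i=0$.
\end{Lemma}

\begin{proof}
Locally $\alpha=\nabla s$ with $\Box s=0$. Each $\Box_ks$ lies in $F^{p_0+1}\W$ and is killed by $\Box$, so $\Box_ks=0$ by \eqref{box}. Therefore $\alpha_i=\nabla_is$ is killed by $\nabla_i$, by $\partial_i^*$, and by $\Box_k$ for all $k\ne i$. If $\alpha_i\neq0$, its leading term in $\Gr_F$ is then a nonzero section of the bundle with fiber
\[
\{\text{harmonic representatives of }H^1(\fn_i,W_i)\}\otimes\bigotimes\nolimits_{k\ne i}H^0(\fn_k,W_k),
\]
tensored with the constant factor. This bundle lies in degree $\mu_i$.
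\end{proof}

This already gives a converse to the criterion of \cite{KK} when no growth condition is imposed. Without twists one always has $p_0\le-1$, and $p_0\geq -m-1$ is their condition $\mu(\lambda)\ge0$.

\begin{Proposition}\label{nonadm}
Let $D$ be irreducible and $T$ affine. Then $\V$ has a normal function on $T$, not necessarily admissible, with nonzero infinitesimal invariant if and only if some constituent satisfies $-m-1\le p_0\le-1$.
\end{Proposition}

\begin{proof}
If $p_0\ge0$, then $\cH^1(F^0C^\bullet)=0$ by the Poincar\'e lemma. If $p_0<-m-1$, it vanishes by Kostant's theorem. In the remaining range let $\varsigma$ be a global section of $\Gr_F^{p_0}\W$, with local lifts $s$. By \eqref{box}, $\tilde\nu=s-\Box^{-1}\Box s$ does not depend on $s$, and $\Box\tilde\nu=0$. Lemma \ref{normal} gives $\nabla\tilde\nu\in F^0C^1$, so $\tilde\nu$ defines a normal function. If its infinitesimal invariant vanishes, then $\varsigma$ is locally the image of a flat section. Such $\varsigma$ form a finite-dimensional space, while the space of all $\varsigma$ is infinite-dimensional.
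\end{proof}

\subsection{The main inequality}\label{S2.3}

The next lemma applies to reducible and irreducible lattices alike. Its use of recurrence is modeled on the measure-theoretic proofs of Borel's density theorem \cite{Fu}.

\begin{Lemma}\label{recur}
Let $\alpha$ be a closed section of $C^1$ on $T$. If $\alpha_i=0$ for one $i$ with $\lambda_i\ne0$, then $\alpha=0$.
\end{Lemma}

\begin{proof}
Suppose $\alpha\ne0$. Shrink $T$ so that it is finite of degree $N$ over a Zariski open set $U\subset X$, and let $\tilde U\subset D$ be the preimage of $U$. Write $D=D_i\times D'$ and $W=W_i\otimes W'$, and let $\mathcal B=\Omega^1_{D'}\otimes W'$. Each local branch of $\alpha$ on $\tilde U$ is a section of $W_i\otimes\mathcal B$. As $\alpha$ is closed and $\alpha_i=0$, the branch is independent of the coordinate in $D_i$.

Let $V^{k\lambda_i}$ be the irreducible $\fg_i$-module of highest weight $k\lambda_i$. Under the Cartan product, $\bigoplus_kV^{k\lambda_i}$ is an integral domain, being the section ring of a line bundle on a flag variety. So the product of the $N$ branches is a nonzero $\Gamma$-invariant holomorphic section $\beta$ of $V^{N\lambda_i}\otimes\Sym^N\mathcal B$ on $\tilde U$. It is constant on each slice $\tilde U\cap(D_i\times\{z'\})$, since such a slice is the complement of an analytic subset and hence connected.

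The function $f(g)=g^{-1}\beta(go)$ is defined on an open subset of full measure in $\Gamma\backslash G_\infty$. For a real nilpotent $Y\in\fg_i$ we have $f(g\exp tY)=\exp(-tY)f(g)$ wherever both sides are defined, and the right side is a polynomial in $t$. Since $\Gamma\backslash G_\infty$ has finite volume, Poincar\'e recurrence applies to the sets $\{\|f\|\le c\}$. It shows that for almost all $g$ this polynomial is bounded along a sequence $t\to\infty$, and therefore constant. So $Yf=0$. Such $Y$ span $\fg_i$, and $V^{N\lambda_i}$ has no invariants. Hence $f=0$, a contradiction.
\end{proof}

\begin{Proposition}\label{bound}
For $j>p_0+m+1$, every closed section of $F^jC^1$ on $T$ is exact. In particular $F^jH^1(T,\WW)=0$.
\end{Proposition}

\begin{proof}
If $\ell=0$ then $F^jC^1=0$. Otherwise replace the given section $\alpha$ by $\alpha-\nabla\Box^{-1}\partial^*\alpha$. By \eqref{box} it still lies in $F^jC^1$, and now $\partial^*\alpha=0$. Choose $i$ with $\lambda_i\ne0$ and $m_i=m$. Lemma \ref{normal} gives $\alpha_i=0$, and Lemma \ref{recur} gives $\alpha=0$. For the last assertion, note that on an affine open set a class in $F^jH^1$ is represented by a closed section of $F^jC^1$.
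\end{proof}

\begin{proof}[Proof of \eqref{ineq}]
Let $\nu\neq0$ be admissible, so that $[\nu]\ne0$ by \eqref{ANF}. The Galois group permutes the isotypic components of $V_{\overline\QQ}$ transitively, and it fixes $[\nu]$. So for every constituent $\W$ there is a projection $\V_\CC\to\W$ under which $[\nu]$ has nonzero image. That image is represented by a closed section of $F^0C^1$. Proposition \ref{bound} gives $p_0\ge-m-1$. The same inequality for $\overline\W$ reads $-w-p_0-\ell\ge-\bar m-1$, which is the upper bound.
\end{proof}

\begin{Remark}\label{top}
Suppose that $w=1$ and that all constituents have $\delta=1$ and $p_0=-m-1$. Then $H^1(T,\VV)$ has weights $\ge0$, and $F^1H^1(T,\VV_\CC)=0$ by Proposition \ref{bound}. So it is pure of type $(0,0)$, and $\ANF(T,\V)=H^1(T,\VV)$ for every $T$. This argument goes back to \cite{Fa}, and is noted for $T=X$ in \cite{KK}.
\end{Remark}

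\section{Analysis of the cases of small defect}\label{S3}

We now complete the proof of Theorem \ref{A} by listing the types with $\delta\le1$. We then locate them in the cohomology of abelian varieties.

\subsection{Irreducible domains}\label{S3.1}

Let $\sigma_{\mathtt I}$ be the special simple root and $\tau$ the duality involution. The level $\ell$ is the coefficient of $\sigma_{\mathtt I}$ in $\lambda+\tau\lambda$, the difference between the highest and lowest weights. So $\ell$ and $\delta$ are additive in $\lambda$. To obtain $\delta(\w_k)$ from $\ell(\w_k)$, subtract $1$ if $k=\mathtt I$, and subtract $1$ again if $k=\tau\mathtt I$. The levels are as follows (cf.\ \cite[Section~3]{KK}).
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
D&\mathtt I,\ \tau\mathtt I&\ell(\w_1),\ \ell(\w_2),\ \dots\\ \hline
\I_{p,q}\ (p\le q)&p,\ q&\ell(\w_k)=\min(k,\,p,\,p+q-k)\\
\II_n\ (n\text{ even})&n,\ n&1,2,\dots,n-2,\frac{n-2}2,\frac n2\\
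\II_n\ (n\text{ odd})&n,\ n-1&1,2,\dots,n-2,\frac{n-1}2,\frac{n-1}2\\
\III_n&n,\ n&1,2,\dots,n\\
\IV_d\ (d\ge3)&1,\ 1&1\text{ at spin nodes},\ 2\text{ elsewhere}\\
\mathrm{EIII}&1,\ 6&2,2,3,4,3,2\\
\mathrm{EVII}&7,\ 7&2,3,4,6,5,4,3
\end{array}
\]

For the disc, $\delta(\w_1)=-1$. For $\I_{1,n}$ with $n\ge2$ the fundamental defects are $0,1,\dots,1,0$. For $\IV_d$ they are $0$ at $\w_1$, $1$ at the spin nodes and $2$ elsewhere. This includes $\III_2=\IV_3$, $\I_{2,2}=\IV_4$ and $\II_4=\IV_6$.

On all other domains every fundamental defect is positive, so $\delta\le1$ forces $\lambda$ to be fundamental. Up to duality, those of defect one are
\begin{itemize}
\item $\w_1$ for $\I_{p,q}$, $\II_n$ and $\III_n$;
\item $\w_{\mathtt I}$ for $\I_{2,q}$ $(q\ge3)$, $\II_5$ and $\mathrm{EIII}$, where $\ell=2$;
\item $\w_{\mathtt I}$ for $\III_3$, $\I_{3,3}$, $\II_6$ and $\mathrm{EVII}$, where $\ell=3$.
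\end{itemize}

\subsection{Products}\label{S3.2}

Let the type have $r\ge2$ factors, with levels $\ell_i\ge1$ and defects $\delta_i$, and assume $\delta\le1$. If all factors are discs, then $\delta=\sum\ell_i-2\min\ell_i$. So either $r=2$ and $|\ell_1-\ell_2|\le1$, or $r=3$ and all $\ell_i=1$. These are the entries for $\IV_2$ and $\IV_2\times\Delta$.

Otherwise we may assume that $D_1$ is not a disc, so $\delta_1\ge0$. From
\[
\delta=\delta_1+(m_1-m)+(\bar m_1-\bar m)+\sum\nolimits_{i\ge2}\ell_i
\]
we get $r=2$, $\delta_1=0$, $\ell_2=1$, $m_1\le m_2$ and $\bar m_1\le\bar m_2$. If $D_2=\Delta$, then $m_2=\bar m_2=1$. The first factor is then a ball with $\w_1$, $\w_n$ or $\w_1+\w_n$, or it is $(\IV_d,\w_1)$. If $D_2\ne\Delta$, then
\[
1\le\ell_1=m_1+\bar m_1\le m_2+\bar m_2\le\ell_2=1 .
\]
Both factors are then balls, with $\w_1\boxtimes\w_1$ or its dual. All these types have $\delta=1$. This proves Theorem \ref{A}.\qed

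\subsection{Abelian varieties of signature $(p,q)$}\label{S3.3}

Over $\I_{p,q}$ write $H^1(A,\CC)=U\oplus\bar U$, with $\dim U^{0,1}=p$ and $\dim U^{1,0}=q$. For $2r-1\le p+q$, the constituents of $H^{2r-1}_{\rm prim}(A)(r)$ are the Cartan products
\[
W_{i,j}\subset\textstyle\bigwedge^iU\otimes\bigwedge^j\bar U,\qquad i+j=2r-1 .
\]
The sum $W_{i,j}\oplus W_{j,i}$ comes from an irreducible rational variation $\V_{i,j}$; we take $i>j$. By the Lefschetz decomposition, all odd cohomology of $A$, placed in weight $-1$, is a sum of these. The only constant one is $\V_{p+q,0}$, which has level $q-p$.

\begin{Proposition}\label{abelian}
The nonconstant $\V_{i,j}$ of level greater than one that satisfy \eqref{ineq} are $\V_{3,0}$ for $q=3$, $\V_{2,1}$ for $p=1$ or $p=q=2$, and $\V_{4,1}$ for $(p,q)=(1,4)$.
\end{Proposition}

\begin{proof}
The highest weight of $W_{i,j}$ is $\w_i+\w_{p+q-j}$, with $\w_0=\w_{p+q}=0$. Its lowest Hodge index is $\max(i-p,0)+\max(j-q,0)-r$. Put $\phi(0)=1$, and $\phi(x)=\max(x,0)$ for $x\ne0$. Since $j<q$, the two halves of \eqref{ineq} become
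\[
\phi(i-p)\ge r-1,\qquad \phi(j-p)+\phi(i-q)\ge r-1 .
\]
Here $r\ge2$, $j\le r-1$ and $(j-p)+(i-q)\le0$.

If $j>p$, the second inequality gives $j-p\ge r-1\ge j$, which is impossible. If $i>q$, it gives $i-p\ge i-q\ge r-1$. Then both constituents have lowest index $\ge-1$, and the level is one. So $j\le p$ and $i\le q$, with equality at least once. If equality holds exactly once, then $r=2$. This gives $\V_{3,0}$ with $q=3$, and $\V_{2,1}$ with $p=q=2$ or with $p=1$, $q>2$. If $(i,j)=(q,p)$, then $r\le3$ and $q-p\ge r-1$. This gives $(p,q)=(1,2)$ or $(1,4)$.
\end{proof}

\section{Compact boundary curves}\label{S4}

A compact boundary curve of $X$ produces maps to $X$ from the product of a modular curve and a compact Shimura curve. On such a product, Picard--Lefschetz theory forces the relevant cohomology to vanish. We show that a nonzero normal function would be detected on one of these products.

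\subsection{A vanishing lemma}\label{S4.1}

\begin{Lemma}\label{PL}
Let $Y$ be a noncompact modular curve of neat level, with standard local system $\mathbb H$. Let $C$ be a smooth projective curve of genus $\ge2$. Let $\VV'$ be a local system on $C$ without invariants under any finite-index subgroup of $\pi_1(C)$. Then
\[
H^1(T,\Sym^k\mathbb H\boxtimes\VV')=0
\]
for all $k\ge2$ and every \'etale neighborhood $T\to Y\times C$.
\end{Lemma}

\begin{proof}
After shrinking $T$, the map to $Y$ factors as $T\to S\to Y$. Here $S$ is \'etale over $Y$, and $T$ is the complement of a finite \'etale multisection in a smooth family $\bar T\to S$ of connected projective curves mapping to $C$. As $H^0(T_s,\VV')=0$, the Leray spectral sequence identifies our group with
\[
\Hom_{\pi_1(S)}\big(\Sym^k\mathbb H,\ H^1(T_s,\VV')\big).
\]
Suppose this is nonzero. The representation $\Sym^k\mathbb H$ of $\pi_1(S)$ is irreducible, so it embeds in one of the outer terms of the exact sequence
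\[
0\to H^1(\bar T_s,\VV')\to H^1(T_s,\VV')\to\bigoplus\nolimits_{x\in\bar T_s\setminus T_s}\VV'_x .
\]
Let $\gamma$ be a loop around a puncture of $S$ lying over a cusp of $Y$. Every positive power of $\gamma$ acts on $\Sym^k\mathbb H$ with a Jordan block of size $k+1\ge3$.

Replace $\gamma$ by a power, that is, make a base change of the punctured disc. Then the points $x$ become sections. Their maps to $C$ extend over the disc because $C$ is proper, so $\gamma$ acts trivially on the right-hand term. We may also assume that $\bar T$ has a regular semistable model over the disc. The map to $C$ extends to this model, since $C$ is not rational. Hence $\VV'$ extends to a local system on the model. The vanishing cycle sequence
\[
H^1(\bar T_0,\VV')\to H^1(\bar T_s,\VV')\to\bigoplus\nolimits_{\text{nodes }x}\VV'_x
\]
is exact, and $\gamma$ acts trivially on both ends. So $(\gamma-1)^2=0$ on $H^1(\bar T_s,\VV')$. Neither term can contain a Jordan block of size three.
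\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{S4.2}

We first construct the product, using the structure of boundary components in \cite[Ch.~III, \S\S3--4]{AMRT}. Let $D'\cong\Delta$ be a rational boundary component with compact quotient. Let $P\subset G^{\rm der}$ be its parabolic subgroup and $M$ a rational Levi factor. Let $G'$ be the almost $\QQ$-simple factor of $M$ that acts nontrivially on $D'$. It centralizes the center $\mathfrak u$ of the nilradical of $P$. Choose a rational point of the open cone in $\mathfrak u$. Together with the grading element defined by $M$, it determines a rational $\mathfrak{sl}_2$-triple commuting with $G'$. We obtain a homomorphism
\[
\mathrm{SL}_2\times G'\to G\quad\text{over }\QQ .
\]

The group $P(\RR)^+$ is transitive on pairs consisting of a Levi factor and a point of the cone. So over $\RR$ our homomorphism is conjugate to the standard one, which has the following description. There is an equivariant holomorphic embedding $\Delta\times D'\to D$, and we take $o$ in its image. There are strongly orthogonal roots $\gamma_1=\sigma_{\mathtt I},\gamma_2,\dots,\gamma_r$ of $\fn=\fg^{-1,1}$, where $r\geq2$ is the rank of $D$. The noncompact factor of $G'(\RR)$ corresponds to $\gamma_1$, and $\mathrm{SL}_2$ is diagonal in the subgroups of $\gamma_2,\dots,\gamma_r$. Because $D$ is of tube type, $\sum\gamma_j^\vee$ centralizes $K$ and acts by $2$ on $\fn$. Hence $\sum\langle\lambda,\gamma_j^\vee\rangle=\ell$.

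Now let $\nu\ne0$ be admissible, and let $\W$ be a constituent with $\ell\ge3$. On a tube domain $\bar m=m$. So Theorem \ref{A} gives $\ell=2m+\delta$ with $\delta\in\{0,1\}$, and therefore
\[
m\ge1,\qquad k:=\ell-m\ge2 .
\]
By \eqref{ineq}, after replacing $\W$ by $\overline\W$ if necessary, $p_0=-m-1$.

Let $V''\subset V$ be the largest subrepresentation of $\mathrm{SL}_2\times G'$ that is $\Sym^k$-isotypic for $\mathrm{SL}_2$ and has no $G'$-invariants. It is a sum of isotypic components, so it defines a direct summand $\V''$ of the variation over $\Delta\times D'$. Define $W''\subset W$ in the same way. The highest weight vector of $W$ generates a copy of $\Sym^k\boxtimes\Sym^m$ under the two copies of $\mathfrak{sl}_2$, and this copy lies in $W''$. It contains the vector $v$ of weight $s\lambda$, where $s$ is the reflection in $\gamma_1$. Let $e$ be a root vector for $\gamma_1$. As $v$ is a lowest weight vector for the $\mathfrak{sl}_2$ of $\gamma_1$, it is not in $eW$. By Kostant's description in Section \ref{S2.2}, restriction followed by projection is thus a nonzero map
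\[
\rho\colon H^1(\fn,W)\to H^1(\CC e,W'')=W''/eW'' .
\]

As in the proof of \eqref{ineq}, project $\nabla\tilde\nu$ to a non-exact form $\alpha\in F^0C^1$ with values in $\W$. Let $\bar\alpha$ be its class in $\cH^1(\Gr_F^0C^\bullet)$, the homogeneous bundle with fiber $H^1(\fn,W)$. Subtracting $\nabla\Box^{-1}\partial^*\alpha$ does not change $\bar\alpha$, and makes the leading term harmonic. So $\bar\alpha\ne0$ by Lemma \ref{normal}.

Fix a branch of $\bar\alpha$ on a small open set $O\subset D$. The function $g\mapsto\rho\big(g^{-1}\bar\alpha(go)\big)$ is continuous on $\{g\in G_\infty:go\in O\}$. It is not identically zero, because $H^1(\fn,W)$ is irreducible under $K$ and $\rho\ne0$. By real approximation it is nonzero at some rational $g$.

Translate everything by $g^{-1}$, replacing $\Gamma$ by $g^{-1}\Gamma g$. Sufficiently small arithmetic subgroups of $\mathrm{SL}_2$ and $G'$ give a morphism $Y\times C\to X$, where $Y$ is a modular curve and $C$ is compact. Let $T''$ be the component of $T\times_X(Y\times C)$ through the chosen point. The $\V''$-component of $\nu|_{T''}$ is admissible. It is nonzero, because its infinitesimal invariant in the direction of $C$ is nonzero. So $H^1(T'',\VV'')\ne0$ by \eqref{ANF}. But $\VV''=\Sym^k\mathbb H\boxtimes\VV'$, where $\VV'$ satisfies the hypothesis of Lemma \ref{PL} by Borel density. This is a contradiction.\qed

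\subsection{Applications}\label{S4.3}

\begin{proof}[Proof of Theorem \ref{D}]
A homologically trivial cycle on $A$ spreads out to an admissible normal function on an \'etale neighborhood. We must show that its component in each nonconstant $\V_{i,j}$ of level greater than one is zero. For $p\ge2$ and $q\ge4$ this follows from Proposition \ref{abelian}. When $p=q$, that proposition leaves only $\V_{2,1}$ for $p=2$ and $\V_{3,0}$ for $p=3$, and both have $\ell=3$.

An indefinite Hermitian form over $\Bbbk$ of rank at least three is isotropic. So a non-split form of signature $(p,p)$ has Witt index $p-1$. If $J$ is a maximal isotropic subspace, then $J^\perp/J$ is anisotropic of signature $(1,1)$. The corresponding boundary stratum is a compact curve, and Theorem \ref{B} applies.
\end{proof}

\begin{Example}
A non-split $\QQ$-form of $\mathrm{Sp}_6(\RR)$ is the unitary group of the form $\langle1,-1,1\rangle$ over an indefinite quaternion division algebra. Its boundary strata are compact Shimura curves. So among the $\QQ$-forms of $\mathrm{Sp}_6(\RR)$, the type $(\III_3,\w_3)$ has an admissible normal function exactly for the split one, where the Ceresa cycle provides it.
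\end{Example}

\begin{Example}
The quaternionic abelian eightfolds over $\II_4$ are the one quaternionic case left open in \cite{KK}. If the skew-Hermitian form has Witt index one, the boundary strata are compact quotients of $\II_2\cong\Delta$. All constituents of the odd cohomology are nonconstant and untwisted, with $\ell$ odd. So the reduced Abel--Jacobi map of the very general member is zero.
\end{Example}

\section{Existence of admissible normal functions}\label{S5}

In this section we prove the three parts of Theorem \ref{C}.

\subsection{Case $w=2$}\label{S5.1}

Let $L=\ZZ^{d,2}$, with its standard quadratic form $Q$ of signature $(d,2)$. It gives a variation over $\IV_d$ with Hodge types $(1,-1)$, $(0,0)$, $(-1,1)$. Let $R=\bigoplus R_a$ be the quotient of $\Sym L_\QQ$ by the invariant quadric; $R_\CC$ is an integral domain. For $a\ge1$ the variation $\V=R_a(1)$ has weight $-2$, type $(\IV_d,a\w_1)$ and $p_0=-a-1$. Take $\Gamma$ neat and acting trivially on $L/3L$, and take it to be a product if $d=2$. Then $H^1(X,\VV)=0$. This follows from \cite{Ra} for $d\ge3$, as the $\QQ$-rank is two, and from the K\"unneth formula for $d=2$.

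The form $Q$ represents all odd integers. Choose $v_1,\dots,v_N\in L$ whose norms are distinct primes, greater than $3$ and congruent to $3$ modulo $4$, with $N>\dim H^2(X,\VV)$. Let $D_v\subset D$ be the divisor on which $v$ has type $(0,0)$, and $Z_t\subset X$ the image of $D_{v_t}$. The $Z_t$ are distinct. Remove from $X$ the singular locus of $\bigcup Z_t$, which changes neither $H^1$ nor $H^2$, and put $T=X\setminus\bigcup Z_t$. We get an exact sequence of mixed Hodge structures
\[
0\to H^1(T,\VV)\to\bigoplus\nolimits_tH^0(Z_t,R_a)\to H^2(X,\VV).
\]
By neatness the stabilizer of $D_{v_t}$ fixes $v_t$. So $v_t^a$ is a nonzero Hodge class in $H^0(Z_t,R_a)$. Some nonzero rational combination $\sum c_tv_t^a$ maps to zero in $H^2(X,\VV)$. By \eqref{ANF} it is the residue of a nonzero admissible normal function $\nu$. This settles the types $(\IV_d,a\w_1)$.

For the ball and the disc take $d=2n$ with $n\ge1$, and identify $L$ with the Hermitian lattice $\ZZ[\sqrt{-1}]^{n,1}$. This embeds $B=\I_{1,n}$ in $D$. Write $L_\CC=U\oplus\bar U$, where $U$ contains the $(-1,1)$-line along $B$. Under $\mathrm U(n,1)$,
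\[
R_{a,\CC}=\bigoplus\nolimits_{i+j=a}R_{i,j},
\]
where $R_{i,j}$ is the image of $\Sym^iU\otimes\Sym^j\bar U$. The constituent $R_{i,j}(1)$ has highest weight $i\w_1+j\w_n$ and $p_0=-i-1$. For $n\ge2$ this is the one value allowed by \eqref{ineq}. For $n=1$ we obtain all the allowed values $-a-1\le p_0\le-1$. It remains to see that $\nu|_B$ has a nonzero component in every $R_{i,j}$.

Fix $t$ with $c_t\ne0$. The divisor $B\cap D_v$ determines the line $\QQ(\sqrt{-1})v$. By the choice of norms, all vectors in $\bigcup_s\Gamma v_s$ are primitive over $\ZZ[\sqrt{-1}]$. So one of them lies on the line of $v_t$ only if it is a unit multiple of $v_t$. It then has the same norm, hence lies in $\Gamma v_t$ and is congruent to $v_t$ modulo $3$. So it equals $v_t$. Thus the residue of $\nu|_B$ along $B\cap D_{v_t}$ is a nonzero multiple of $v_t^a$. Write $v_t=u+\bar u$. The component of $v_t^a$ in $R_{i,j}$ is $\binom aiu^i\bar u^j\ne0$. This proves (1).

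\subsection{Case $w\ge3$}\label{S5.2}

Let $\nu\neq0$ be admissible. By Theorem \ref{A}, each constituent has a type $(\Delta,a\w_1)$. Choose a smooth curve $S\subset T$ with $\pi_1(S)\to\pi_1(T)$ surjective, and let $\jmath\colon S\to\bar S$ be its completion. By \cite{Zu} there is an exact sequence of mixed Hodge structures
\[
0\to H^1(\bar S,\jmath_*\VV)\to H^1(S,\VV)\to\bigoplus\nolimits_{x\in\bar S\setminus S}(V/N_xV)(-1).
\]
Here $N_x$ is the logarithm of the local monodromy, $V$ carries the limit mixed Hodge structure, and the first term is pure of weight $1-w$. So $[\nu]$ has nonzero image in the weight zero graded piece of some $(V/N_xV)(-1)$. This image is rational, so every constituent contributes to that piece.

The real nilpotent element $N_x$ has no component in a compact factor. It therefore acts on $W$ either by zero or with all Jordan blocks of size $a+1$. Accordingly $(W/N_xW)(-1)$ has weight $2-w$ or $2-w+a$. Hence $a=w-2$, and \eqref{ineq} gives $p_0=1-w$. This case is realized on modular curves by the Eisenstein classes \cite{Be}, which are nonzero Hodge classes in $H^1(Y,\Sym^aH^1(E)(a+1))$, where $E$ is the universal elliptic curve. This proves (2).

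\subsection{Case $w=1$, $D=\I_{1,n}$}\label{S5.3}

Use the notation of Section \ref{S3.3} with $(p,q)=(1,n)$ and $n\ge2$, so that $G^{\rm der}=\mathrm{SU}(1,n)$ is attached to a Hermitian space over $\Bbbk$. Let $\V$ have weight $-1$ and $\V_\CC=\W\oplus\overline\W$, where $\W$ is $\Sym^aU$ shifted so that $p_0=-a-1$. Such a $\V$ exists for each $a\ge1$: twist $\Sym^a_\Bbbk H^1(A)$ by a Hodge structure of rank one over $\Bbbk$. It is of Calabi--Yau type and has level $2a+1$. Part (3) follows from the next statement.

\begin{Proposition}\label{theta}
One has $\ANF(X,\V)=H^1(X,\VV)$, and this group is nonzero for $\Gamma$ sufficiently small.
\end{Proposition}

\begin{proof}
Put $\E=F^1U$ and $\cL=F^1\bar U$, of ranks $n$ and $1$. Then $U/\E\cong\cL^{-1}$, $\det\E\cong\cL$ and $\Omega^1\cong\cL\otimes\E$. For $\W$, the complex $\Gr_F^jC^\bullet$ has $\cH^0\neq0$ only for $j=p_0$, and $\cH^1\neq0$ only for $j=0$. In that degree it is a Koszul complex, with
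\[
\cH^1=\cL\otimes\Sym^{a+1}\E\ \subset\ \Omega^1\otimes\Sym^a\E .
\]
Canonical extension to the toroidal compactification is an exact functor, and it takes these complexes to the graded pieces of the logarithmic de Rham complex \cite{Mu,Ha}. So $\Gr_F^jH^1(X,\WW)=0$ unless $j\in\{p_0,0\}$. By the Koecher principle,
\[
\Gr_F^0H^1(X,\WW)=H^0(X,\cL\otimes\Sym^{a+1}\E).
\]

The Baily--Borel boundary is finite and $n\ge2$. So $H^1(X,\VV)$ equals intersection cohomology, and is pure of weight zero. The lowest Hodge index of $\overline\W$ is $0$, and $\bar m=0$. Hence $H^1(X,\overline\WW)$ lies in $F^0$, and its $F^2$ vanishes by Proposition \ref{bound}. Conjugating, $H^1(X,\WW)$ has no classes of type $(p_0,-p_0)$, since $-p_0\ge2$. Thus all of $H^1(X,\VV_\CC)$ lies in $F^0$, and it has type $(0,0)$. This proves the first assertion.

It remains to find a nonzero holomorphic section of $\cL\otimes\Sym^{a+1}\E$. After an isogeny, the abelian family embeds the ball $B$ in the Siegel space $\mathfrak H_{n+1}$. The Hodge bundle $\mathbb E$ restricts to $\E\oplus\cL$. For $r=(r',r'')\in\RR^{2n+2}$ and $\tau\in\mathfrak H_{n+1}$, put $y=\operatorname{Im}\tau$ and $\mathbf e(x)=e^{2\pi ix}$, and set
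\[
\vartheta_r(\tau,u)=\exp\big(\tfrac\pi2\,{}^tu\,y^{-1}u\big)\sum_{x\in r'+\ZZ^{n+1}}\mathbf e\big(\tfrac12\,{}^tx\tau x+{}^tx(u+r'')\big).
\]
The first factor cancels the exponential in the theta transformation law. So for rational $r$, the Taylor term of degree $a+1$ in $u\in\mathbb E^\vee$ is a smooth section of $(\det\mathbb E)^{1/2}\otimes\Sym^{a+1}\mathbb E$, invariant up to sign under a congruence subgroup. Restrict $\tau$ to $B$ and $u$ to $\E^\vee$. As $\det\mathbb E\cong\cL^2$ on $B$, we get a smooth section $f_r$ of $\cL\otimes\Sym^{a+1}\E$, invariant under an arithmetic subgroup.

The section $f_r$ is holomorphic. Indeed, as a section of $\Sym^2\mathbb E=\Omega^1_{\mathfrak H_{n+1}}$, the matrix $y^{-1}$ is a multiple of $\partial\log\det y$. So $\bar\partial y^{-1}$ is a multiple of the invariant K\"ahler form. The subbundle $\Sym^2\E^\vee$ of the tangent bundle is orthogonal to $TB=(\cL\otimes\E)^\vee$. Hence the restriction of $y^{-1}$ to $\Sym^2\E^\vee$ is holomorphic along $B$.

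Finally, suppose that $f_r(\tau)=0$ for all rational $r$, and hence for all real $r$. Multiply by $\mathbf e(-{}^tr'r'')$ and integrate over $r''\in[0,1]^{n+1}$. This isolates the term $x=r'$. So the part of degree $a+1$ in $u$ of $\exp(\frac\pi2\,{}^tuy^{-1}u)\,\mathbf e({}^tr'u)$ vanishes on $\E^\vee$ for all $r'$. Its leading term as a polynomial in $r'$ is a nonzero multiple of $({}^tr'u)^{a+1}$, a contradiction.
\end{proof}

\begin{Example}
Two of the variations in Proposition \ref{abelian} are of this kind: $\V_{3,0}$ in signature $(1,3)$, with $a=1$, and $\V_{4,1}$ in signature $(1,4)$, with $a=2$. So for every $\Bbbk$, the middle cohomology of the universal abelian fivefold of signature $(1,4)$ has a summand of level five with a nonzero admissible normal function over an arithmetic quotient of the ball. We have not constructed an algebraic cycle that induces it.
\end{Example}

\end{document}
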